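\documentclass[prl,onecolumn,a4paper]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bg}{\bar\gamma}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{L\'evy flights as continuous processes in periodic media: averaging of the L\'evy exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle subject to friction and multiplicative Gaussian noise performs L\'evy flights on large scales. We find its scaling limit in a periodic medium of any dimension in which the local L\'evy exponent depends on position. The friction may be any bounded measurable function. The limit is a stable process whose exponent is given by the cell average of the local one, weighted by the local relaxation rate. It becomes Brownian when this exponent reaches two. Jump models with a periodic exponent behave differently, since they select its minimum. We also obtain the tail of the stationary velocity distribution and the limit law of the velocity extremum. It follows that the local exponent and the local superdiffusion coefficient do not determine transport in an inhomogeneous medium.
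\end{abstract}

\maketitle

L\'evy flights are a standard description of superdiffusive transport, from tracers in turbulent flows to atoms in optical lattices \cite{ZDK,MEZ}. Many of the media concerned are inhomogeneous, and a long flight then crosses regions with quite different properties. An instantaneous jump carries no information about these regions, so a jump model has to postulate which of them matter.

Lubashevsky, Friedrich, and Heuer \cite{LFH} proposed to remove this ambiguity by resolving each jump into a continuous path. The velocity of their walker obeys a Langevin equation with linear friction and multiplicative Gaussian noise. For a homogeneous 1D medium and $1<\alpha<2$ they derived, by matched asymptotics, the generating function
\begin{equation}\label{old}
\E\, e^{i\varkappa\Delta x}\simeq\exp\left[-\frac{\Gamma(1-\frac\alpha2)}{\Gamma(\alpha)\Gamma(\frac\alpha2)}\,\sigma t|\varkappa|^\alpha\right],
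\end{equation}
where $\sigma$ is the superdiffusion coefficient. Inhomogeneous media, which motivated the construction, were left open.

The homogeneous problem is by now well understood. The model was extended to several dimensions and to superballistic motion \cite{LFH2}. Stable limits were proved for additive functionals of 1D diffusions \cite{Beth} and for kinetic Fokker-Planck equations with heavy-tailed equilibria, first in 1D \cite{LP,FT1} and then in any dimension \cite{FT2}. Rates of convergence \cite{BM}, general equilibria \cite{Dech}, and a diffusive wall \cite{Beth2} have also been treated. For linear Boltzmann equations the cross-section may depend on position \cite{Mellet}. In all these works the tail exponent of the velocity is the same everywhere and is read off from a known equilibrium. Periodic exponents have been studied for jump processes \cite{Franke,HDS}. There Franke \cite{Franke} proved that the limit has the \textit{smallest} local exponent, provided that the set where it is attained has positive invariant measure.

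In this Letter we solve the continuous model in a periodic medium with a variable exponent. No explicit equilibrium is available in this case, and the exponent of the limit is itself unknown. We consider the It\^o equations in $\mathbb R^d$, $d\ge1$,
\begin{subequations}\label{model}
\begin{align}
dx&=v\,dt,\\
dv&=\jb{v}^{-\theta}\Big[F(x)-\tfrac12\gamma(x)\big(\alpha(x)+d-2\big)v\Big]dt+\jb{v}^{-\theta/2}g(x,v)\,dW,
\end{align}
\end{subequations}
where $W$ is a $d$-dimensional Wiener process, $\jb v=\sqrt{1+|v|^2}$, $\theta\ge0$, and
\[
g(x,v)=\sqrt{\gamma(x)\left[a^2(x)+|v|^2\right]}\,.
\]
All coefficients are $\mathbb Z^d$-periodic. The relaxation rate $\gamma$ and the additive noise amplitude $a$ are smooth and positive. The local exponent $\alpha$ and the force $F$ need only be bounded and measurable. Thus the medium may contain arbitrary interfaces, and $\alpha(x)$ may exceed two or be negative. For constant coefficients, $F=0$, $\theta=0$, and $d=1$ we get the model of Ref.~\cite{LFH} with $\tau=1/\gamma$ and $v_a=a$. The choice $\theta=2$, $\gamma=a=1$, $F=0$ with constant $\alpha$ gives the isotropic Sisyphus cooling model of Refs.~\cite{LP,FT1,FT2}.

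Let us introduce the cell averages and the associated constants
\begin{equation}\label{avg}
\bg=\int_{[0,1]^d}\gamma\,dx,\qquad \ba=\frac1{\bg}\int_{[0,1]^d}\gamma\alpha\,dx,\qquad
\mu=1+\theta,\qquad \lambda=\frac{\ba}{\mu},\qquad K=\frac{\bg\ba(\ba-\theta)}2 .
\end{equation}
Our result is the following.

\medskip\noindent
\textbf{Theorem.} \textit{Let $\ba>\theta$ and let the initial point be arbitrary.}

(i) \textit{The pair $(x \bmod \mathbb Z^d,v)$ has a unique stationary distribution $\pi$, and}
\begin{equation}\label{vtail}
\pi(|v|>r)\sim A\,r^{\theta-\ba}\quad(r\to\infty),\qquad 0<A<\infty .
\end{equation}
\textit{For $d=1$ also $\pi(\pm v>r)\sim A_\pm r^{\theta-\ba}$ with $A_\pm>0$.}

(ii) \textit{Define the measure $\Pi$ by}
\begin{equation}\label{Pi}
\Pi(\pm y>r)=\frac{KA_\pm}{\Gamma(1+\lambda)}\Big(\frac{2}{\mu^2\bg\,r}\Big)^{\lambda}\quad(d=1),\qquad
\Pi(dy)=\frac{KAc_*\,dy}{|y|^{d+\lambda}}\quad(d\ge2),
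\end{equation}
\textit{where $c_*>0$, defined in \eqref{flight} below, depends only on $d,\theta,\ba,\bg$. If $\lambda<2$, the finite-dimensional distributions of $n^{-1/\lambda}[x(nt)-ntu_n]$ converge as $n\to\infty$ to those of the $\lambda$-stable L\'evy process $S$ with}
\begin{equation}\label{GF}
\E\, e^{i\varkappa\cdot S(t)}=\exp\Big\{t\int\big[e^{i\varkappa\cdot y}-1-i\varkappa\cdot y\,\chi(y)\big]\Pi(dy)\Big\}.
\end{equation}
\textit{Here $\chi=0$ and $u_n=0$ for $\lambda<1$. For $\lambda=1$, $\chi=\mathbf 1_{|y|\le1}$ and $u_n=O(\ln n)$ is deterministic. For $\lambda>1$, $\chi=1$ and $u_n=u:=\int v\,d\pi$.}

(iii) \textit{If $\lambda=2$, then $(n\ln n)^{-1/2}[x(nt)-ntu]$ converges in the same sense to a Brownian motion with covariance $d^{-1}\Pi(|y|>1)\,\mathrm{Id}$. If $\lambda>2$, then $n^{-1/2}[x(nt)-ntu]$ converges to a nondegenerate Brownian motion.}

(iv) \textit{For every $r>0$ the velocity extremum satisfies}
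\begin{equation}\label{extr}
\lim_{t\to\infty}\PP\Big(\max_{t'\le t}|v(t')|\le r\,t^{1/\ba}\Big)=\exp\big(-KA\,r^{-\ba}\big).
\end{equation}
\medskip

For the homogeneous model of Ref.~\cite{LFH} the stationary density is known and gives
$A_\pm=a^\alpha\Gamma(\frac{\alpha+1}2)/[\alpha\sqrt\pi\,\Gamma(\frac\alpha2)]$.
Then $\Pi(\pm y>r)=\sigma r^{-\alpha}/\Gamma^2(\frac\alpha2)$ with $\sigma=a^\alpha\gamma^{1-\alpha}$, and \eqref{GF} reduces to \eqref{old}, including the constant. Formula~\eqref{extr} gives the full extremum distribution, whose tail was found in that work. For $d\ge2$ the measure $\Pi$ is isotropic however anisotropic the cell may be. In 1D it can be skewed: a constant force added to the homogeneous model already gives $A_+/A_-=\exp[2\pi F/(\gamma a)]$.

The mechanism is easiest to see for $\theta=0$. At high speed $\ln|v|$ diffuses with variance $\gamma(x)$ per unit time and drifts at the rate $-\gamma(x)\alpha(x)/2$. A fast walker crosses many cells before its speed changes appreciably, so it feels the mean variance and the mean drift. Their ratio gives a probability of order $r^{-\ba}$ of reaching the speed $r$. The place where the flight started affects the prefactor only.

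The proof, given in the supplementary material, has two steps. First, we show that a fast walker follows the averaged dynamics up to an error smaller by a power of its speed. This must be done in spite of the rough friction and of the rational directions, along which a straight path does not sample the whole cell. Replacing coefficients by their lattice averages is a familiar approximation in laser cooling \cite{MEZ}. Here it is valid only at high speed, and the slow part of the motion is kept exactly. Second, we cut the path into regeneration cycles and sum the errors over one cycle. The power gained in the first step makes the sum converge. This step follows the idea of Goldie's implicit renewal theory \cite{Goldie}; related stable limits for iterated random maps are proved in Ref.~\cite{Mirek}.

The theorem has several consequences, which we state for $\theta=0$. In this case the size of the cell is immaterial, because changing it only rescales $a$ and $F$.

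First, take $\gamma$ constant and mix two materials in equal parts. The exponents $1/2$ and $5/2$ produce L\'evy flights with exponent $3/2$, a value present nowhere in the medium. The exponents $3/2$ and $7/2$ produce normal diffusion, although half of the medium is superdiffusive by itself.

Second, the two parameters $\alpha$ and $\sigma$, which characterize a homogeneous medium in \eqref{old}, are insufficient in an inhomogeneous one. Prescribe a smooth nonconstant profile $\alpha(x)\in(1,2)$ and a smooth profile $\sigma(x)>0$. For any $\gamma(x)$ the choice $a=(\sigma\gamma^{\alpha-1})^{1/\alpha}$ reproduces both. By \eqref{avg}, a suitable $\gamma$ makes the large-scale exponent equal to \textit{any} number strictly between $\min\alpha$ and $\max\alpha$. Multiplying $\gamma$ by a constant leaves this number unchanged, so the effect persists for arbitrarily short relaxation times. Hence no generalized Fokker-Planck equation built from $\alpha(x)$ and $\sigma(x)$ alone can give the long-time behavior of all these media.

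The amplitudes $A$, $A_\pm$ and the drift $u$ are determined by the stationary problem on one cell, and we have no closed formula for them in general. Random media, walls, and the regime $\ba\le\theta$ are not treated here.

\bigskip
\noindent\textbf{\large Supplementary material}

\section{The stochastic system in operational time}

We introduce the operational time $s$ by $dt=\jb v^\theta ds$ and write it as a subscript. System~\eqref{model} becomes
\begin{equation}\label{op}
dx_s=\Psi(v_s)\,ds,\qquad
dv_s=\Big[F-\tfrac12\gamma(\alpha+d-2)v_s\Big]ds+g\,dW_s,\qquad \Psi(v)=\jb v^\theta v .
\end{equation}
Without the drift of $v$, this system has smooth coefficients and does not explode, since $g\le C\jb v$. The drift divided by $g$ is bounded. By Girsanov's theorem \eqref{op} therefore has a unique weak solution, which is a Markov process. As $t\ge s$, the same holds for \eqref{model}.

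Fix a time $T$, to be specified at the end of this section. The initial point is $z=(x,v)$, and we put $R=\jb v$ and $Q=R^\mu$. The symbol $\|\cdot\|_q$ is the $L^q(\PP)$ norm. Positive constants $C,c,\eta$ may change from line to line. They may depend on the medium, on $T$, on moment orders, and on a fixed test function, but not on $z$.

The process $\ln\jb{v_s}$ has bounded drift and diffusion coefficients. Hence
\begin{equation}\label{mom}
\E\sup_{s\le T}\jb{v_s}^q\le CR^q\qquad\text{for every real }q .
\end{equation}
Let $|y|_H$ be the sum of the supremum and the $\frac13$-H\"older seminorm of a path $y$ on $[0,T]$. By the Burkholder-Davis-Gundy inequality and Kolmogorov's criterion, $\||v|_H\|_q\le CR$ for all $q$. The process $p_s=\Psi(v_s)$ obeys $dp=b\,ds+\Sigma(x,v)\,dW$, where $\Sigma=g\,\nabla\Psi$ is a symmetric matrix and
\begin{equation}\label{coef}
c\jb v^\mu\le\Sigma\le C\jb v^\mu,\qquad |b|+|\nabla_x\Sigma|\le C\jb v^\mu,\qquad |\nabla_v\Sigma|\le C\jb v^{\mu-1}.
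\end{equation}

We also need a minorization. Since $\Psi$ is a diffeomorphism, the drift-free system satisfies H\"ormander's condition and can be steered between any two points in any time. It thus has a jointly continuous transition density, and every nonempty open set has positive transition probability. As in Ref.~\cite{MSH}, there is then a ball $B\subset\mathbb R^{2d}$ such that its time-one kernel dominates a positive multiple of Lebesgue measure on $B$, uniformly for $z$ in any compact set $\mathcal K$.

The Girsanov density and its inverse have uniformly bounded second moments. So \eqref{op} also has transition densities and charges all open sets. By the Cauchy-Schwarz inequality, its time-one kernel satisfies
\[
P_1(z,E)\ge c_{\mathcal K}\,|E\cap B|^2,\qquad z\in\mathcal K .
\]
In particular it is irreducible. For an irreducible chain, every set of positive maximal irreducibility measure contains a set $E_0$ of positive measure on which $P_k(z,\cdot)$ dominates a fixed nonzero measure, for some $k$ (Ref.~\cite{MT}, Theorem 5.2.2). We take $E_0\subset B$. The kernels are absolutely continuous, so $|E_0|>0$. Setting $T=k+1$, we obtain a probability measure $\nu$, which we may take compactly supported, such that
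\begin{equation}\label{minor}
P_T(z,\cdot)\ge\epsilon_{\mathcal K}\,\nu(\cdot),\quad \epsilon_{\mathcal K}>0,\qquad z\in\mathcal K,\ \text{for every compact }\mathcal K\subset\mathbb R^{2d}.
\end{equation}

\section{Averaging at high velocity}

Let $\varphi$ be a bounded measurable periodic function with zero mean. The key estimate is
\begin{equation}\label{key}
\E\Big|\int_0^s\varphi(x_{s'})\,ds'\Big|\le CR^{-\eta},\qquad s\le T .
\end{equation}
Let $\varphi_\delta$ be the convolution of $\varphi$ with a smooth compactly supported mollifier of width $\delta\le1$. We treat $\varphi_\delta$ and $\varphi-\varphi_\delta$ separately.

\subsection{Smooth component. Resonant directions}

Fix $m\in\mathbb Z^d\setminus\{0\}$ and put $e_s=\exp(2\pi i\,m\cdot x_s)$, $y_s=m\cdot p_s/|m|$, and $\Lambda=Q^{3/4}$. Define
\[
\psi(y)=\frac{y}{y^2+\Lambda^2},\qquad \omega(y)=\frac{\Lambda^2}{y^2+\Lambda^2}.
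\]
Then $d[e\psi(y)]=2\pi i|m|\,e\,[1-\omega(y)]\,ds+e\,d\psi(y)$. Since $|\psi^{(j)}|\le C\Lambda^{-1-j}$, It\^o's formula with \eqref{mom} and \eqref{coef} gives
\[
\E\Big|\int_0^s e\,[1-\omega(y)]\,ds'\Big|\le C\big(\Lambda^{-1}+Q\Lambda^{-2}+Q^2\Lambda^{-3}\big)\le CQ^{-1/4}.
\]

The remaining term measures the time during which the velocity is almost orthogonal to $m$. Apply It\^o's formula to a function of $y$ whose derivative is $\Lambda\arctan(y/\Lambda)$. Its second derivative is $\omega$ and its Lipschitz constant is $\pi\Lambda/2$. The lower bound in \eqref{coef} gives $\E\int_0^T\omega(y)\jb v^{2\mu}ds\le C\Lambda Q$. By the Cauchy-Schwarz inequality and $\omega\le1$,
\[
\E\int_0^T\omega(y)\,ds\le(C\Lambda Q)^{1/2}\Big(\E\int_0^T\jb v^{-2\mu}ds\Big)^{1/2}\le CQ^{-1/8}.
\]
Both bounds are uniform in $m$. The Fourier coefficients of $\varphi_\delta$ have absolute sum at most $C\delta^{-d}$, and the zero mode vanishes. Hence
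\begin{equation}\label{low}
\E\Big|\int_0^s\varphi_\delta(x_{s'})\,ds'\Big|\le C\delta^{-d}Q^{-1/8}.
\end{equation}

\subsection{Rough component. Smoothing by the noise}

Here we use the short-time Gaussian approximation of Refs.~\cite{FP,DR}, with the noise coefficient frozen along a straight line. Put $\delta_j=2^{-j}\delta$ and $G_j=\varphi_{\delta_{j+1}}-\varphi_{\delta_j}$. Then $\varphi-\varphi_\delta=\sum_{j\ge0}G_j$ almost everywhere, with bounded partial sums.

The Lipschitz constant of $G_j$ is at most $C/\delta_j$. If $X$ is Gaussian with covariance at least $\ell^2\,\mathrm{Id}$, moving the mollifiers onto its density gives
\begin{equation}\label{gauss}
|\E G_j(X)|\le C\delta_j/\ell .
\end{equation}

Choose $\ell=\delta_j^{6/7}$ and $\varepsilon=(\ell/Q)^{2/3}$, so that $\varepsilon\le\ell^{2/3}\le\delta^{4/7}$. For $s\ge\varepsilon$ and $s_0=s-\varepsilon$ we compare
\begin{align*}
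x_s&=x_{s_0}+\varepsilon p_{s_0}+\int_{s_0}^s(s-s')\big[b\,ds'+\Sigma(x_{s'},v_{s'})\,dW_{s'}\big],\\
X&=x_{s_0}+\varepsilon p_{s_0}+\int_{s_0}^s(s-s')\,\Sigma\big(x_{s_0}+(s'-s_0)p_{s_0},\,v_{s_0}\big)\,dW_{s'} .
\end{align*}
On this interval, for all $q$,
\[
\|x_{s'}-x_{s_0}-(s'-s_0)p_{s_0}\|_q\le CQ\varepsilon^{3/2}=C\ell,\qquad \|v_{s'}-v_{s_0}\|_q\le CR\varepsilon^{1/2}.
\]
By \eqref{coef} the two matrices $\Sigma$ differ by at most $CQ(\ell+\varepsilon^{1/2})$ in $L^2$. Therefore
\[
\|x_s-X\|_2\le C\ell(\ell+\varepsilon^{1/2})\le C\ell^{4/3}.
\]
Given the past $\mathcal F_{s_0}$, the vector $X$ is Gaussian with covariance at least $c\ell^2\jb{v_{s_0}}^{2\mu}Q^{-2}\,\mathrm{Id}$. Using \eqref{gauss} and \eqref{mom} with $q=-\mu$, we find
\[
\E\big|\E[G_j(x_s)\,|\,\mathcal F_{s_0}]\big|\le C\big(\delta_j/\ell+\ell^{4/3}/\delta_j\big)\le C\delta_j^{1/7}.
\]

The same bound holds for conditioning on any earlier time. We may sum over $j$, because $x_s$ has a density. Thus the product of the values of $\varphi-\varphi_\delta$ at two times more than $\delta^{4/7}$ apart has expectation $O(\delta^{1/7})$. Consequently
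\begin{equation}\label{high}
\E\Big(\int_0^s(\varphi-\varphi_\delta)(x_{s'})\,ds'\Big)^2\le C\delta^{1/7}.
\end{equation}
Estimates \eqref{low} and \eqref{high} with $\delta=Q^{-1/(16d)}$ prove \eqref{key}.

\subsection{Comparison with the averaged walker}

The averaged walker starts from the same point $z$ and obeys the scale-invariant equations
\begin{equation}\label{bar}
d\bar x=w(\bar v)\,ds,\qquad d\bar v=-\tfrac12\bg(\ba+d-2)\,\bar v\,ds+\sqrt{\bg}\,|\bar v|\,d\bar W,\qquad w(v)=|v|^\theta v .
\end{equation}
We claim that the two walkers can be coupled so that for every $q$ there is $\eta>0$ with
\begin{equation}\label{couple}
\Big\|\sup_{s\le T}|v_s-\bar v_s|\Big\|_q\le CR^{1-\eta},\qquad
\big\||x_T-\bar x_T|+|w(v_T)-w(\bar v_T)|\big\|_q\le CR^{\mu-\eta}.
\end{equation}

It is enough to take $q\ge2$. Dividing $[0,T]$ into $k$ equal parts gives, for any path $y$,
\[
\sup_{s\le T}\Big|\int_0^s\varphi(x)\,y\,ds'\Big|\le C|y|_H\Big(k^{-1/3}+\sum_{j\le k}\Big|\int_0^{jT/k}\varphi(x)\,ds'\Big|\Big).
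\]
The integrals on the right are bounded, so \eqref{key} holds for them in $L^{2q}$ with a smaller $\eta$. Taking for $k$ a small power of $R$, rounded up, we get
\begin{equation}\label{key2}
\Big\|\sup_{s\le T}\Big|\int_0^s\varphi(x)\,y\,ds'\Big|\Big\|_q\le CR^{-\eta}\,\||y|_H\|_{2q}.
\end{equation}

Now let $\hat v$ solve, with $\hat v_0=v$ and with the same $x_s$ and $W$ as in \eqref{op},
\[
d\hat v=-\tfrac12\gamma(x_s)(\ba+d-2)\,\hat v\,ds+\sqrt{\gamma(x_s)}\,|\hat v|\,dW .
\]
The equation for $v-\hat v$ contains the source $-\frac12\int\gamma(\alpha-\ba)\,v\,ds$. All its other coefficients are bounded by $C(1+|v-\hat v|)$. The function $\gamma(\alpha-\ba)$ has zero mean by definition~\eqref{avg}. So \eqref{key2} with $y=v$ and Gronwall's lemma yield $\|\sup_{s\le T}|v-\hat v|\|_q\le CR^{1-\eta}$.

Next put $\Theta(s)=\int_0^s\gamma(x_{s'})\,ds'/\bg$ and define $\bar v$ by $\hat v_s=\bar v_{\Theta(s)}$. By L\'evy's characterization of the Wiener process, $\bar v$ solves \eqref{bar}. We have $\Theta(s)\le Cs$, and \eqref{key2} with $y=1$ gives $\|\sup_{s\le T}|\Theta(s)-s|\|_q\le CR^{-\eta}$. The H\"older norm of $\bar v$ on $[0,CT]$ is $O(R)$ in every $L^q$. This proves the first bound in \eqref{couple}. The second follows from
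\[
|w(v)-w(v')|\le C(|v|+|v'|)^\theta|v-v'|,\qquad |\Psi(v)-w(v)|\le C\jb v^{\mu-1}.
\]

In polar coordinates the generator of $\bar v$ is $\frac12\bg[(r\partial_r)^2-\ba\,r\partial_r+\Delta_{\mathbb S^{d-1}}]$. Therefore, in law,
\begin{equation}\label{polar}
\bar v_s=\rho_sO_sv,\qquad \rho_s=\exp\big(\sqrt{\bg}\,B_s-\tfrac12\bg\ba s\big),\qquad \E\rho_s^q=e^{\bg s\,q(q-\ba)/2}.
\end{equation}
Here $B$ is a scalar Wiener process and $O$ is an independent Brownian motion on $SO(d)$, with $O\equiv1$ for $d=1$. In particular $\rho^{\ba}$ is a martingale, and $\PP(\sup_s\rho_s>r)=r^{-\ba}$ for $r\ge1$.

\section{Velocity distribution}

\subsection{Regeneration cycles}

Consider the chain $Z_n=(X_n,V_n)=(x_{nT},v_{nT})$ and put $\mathcal L=P_T-1$. For $0<q<\ba$, relations \eqref{couple} and \eqref{polar} give
\begin{equation}\label{drift}
\E|V_1|^q\le e^{-\bg Tq(\ba-q)/2}|v|^q+CR^{q-\eta},\qquad\text{and hence}\qquad \sup_n\E\jb{V_n}^q\le CR^q .
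\end{equation}
Choose $r_0\ge1$ so that $P_T$ contracts $|v|^{\ba/2}$ by a fixed factor when $|v|>r_0$. By \eqref{minor} and periodicity, $P_T(z,\cdot)\ge\epsilon\nu_{\lfloor x\rfloor}$ whenever $|v|\le r_0$. Here $\nu_{\lfloor x\rfloor}$ is $\nu$ shifted by the lattice vector $\lfloor x\rfloor$.

We use the splitting construction of Ref.~\cite{Num}. After each step from a point $z$ with $|v|\le r_0$ to a point $z'$, toss an independent coin with success probability $\epsilon\,[d\nu_{\lfloor x\rfloor}/dP_T(z,\cdot)](z')$. Let the step $Z_{N-1}\to Z_N$ be the first success. Then
\begin{equation}\label{regen}
Z_N=(\xi,0)+\zeta,\qquad \xi=\lfloor X_{N-1}\rfloor ,
\end{equation}
where $\zeta$ has law $\nu$ and is independent of $N$ and of the path up to time $(N-1)T$.

Repeating this divides the path into cycles. Apart from the initial one, they start with law $\nu$ modulo lattice shifts and form a stationary 1-dependent sequence. Their lattice displacements $\xi_j$ are independent and identically distributed.

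For a large constant $C_0$, the chain killed at the first success contracts $|v|^{\ba/2}+C_0$ by a fixed factor at every point. Thus
\[
\PP_z(N>n)\le Ce^{-cn}R^{\ba/2}.
\]
Put $U(z)=|x|+\jb v^\mu$. Given $q<\lambda$, choose $q'$ with $\max(q,\lambda/2)<q'<\lambda$. By \eqref{mom} and \eqref{drift}, $\E_zU(Z_n)^{q'}\le C(n+1)^{q'+1}U(z)^{q'}$. H\"older's inequality and the exponential tail of $N$ then give
\begin{equation}\label{sum}
\E_z\sum_{n<N}U(Z_n)^q\le C\,U(z)^{q'} .
\end{equation}
Let $M=\sup_{s\le NT}\jb{v_s}$. Bounding $M^q$ by a sum over the steps $n<N$, we get in the same way
\begin{equation}\label{max}
\sup_{z\in\operatorname{supp}\nu}\E_z\big[N^kM^q\big]<\infty\qquad\text{for all $k$ and all }q<\ba .
\end{equation}
The physical duration of a cycle is $D=\int_0^{NT}\jb{v_s}^\theta ds\le NTM^\theta$. It has all moments of order less than $\ba/\theta$, which is read as $\infty$ for $\theta=0$. Note that $\ba/\theta>\max(1,\lambda)$.

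From now on, cycle quantities refer to the initial law $\nu$ unless a starting point is indicated. The chain regenerates from every point. On the torus it therefore has the unique stationary law
\[
\pi_0(f)=\frac1{\E N}\,\E\sum_{n<N}f(Z_n).
\]
By uniqueness $\pi_0$ is stationary also for \eqref{op}. Returning to physical time, we get the stationary law of \eqref{model} and the mean duration,
\begin{equation}\label{pi}
d\pi=\frac{\jb v^\theta\,d\pi_0}{\pi_0(\jb v^\theta)},\qquad \E D=T\,\E N\,\pi_0(\jb v^\theta).
\end{equation}
The law of large numbers for cycles shows that time averages converge to $\pi$ from every point, so $\pi$ is unique.

\subsection{The tail and the positivity of its amplitude}

Let $h=|v|^{\ba}$. For $d=1$ we also allow $h=h_\pm=\max(\pm v,0)^{\ba}$. By \eqref{polar}, $\E h(\bar v_T)=h(v)$. Thus \eqref{couple} gives
\begin{equation}\label{Lh}
|\mathcal Lh(z)|\le\E|h(v_T)-h(\bar v_T)|\le CR^{\ba-\eta}.
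\end{equation}
By \eqref{sum} the following constant is finite:
\begin{equation}\label{Ch}
C_h=\E\sum_{n<N}\mathcal Lh(Z_n)=\E N\;\pi_0(\mathcal Lh).
\end{equation}

Let us prove that $C_h>0$. Optional stopping at $\min(n,N)$ shows that the limit
\[
\Phi(z):=\lim_{n\to\infty}\E_z[h(V_n);N>n]=h(v)-\nu(h)+\E_z\sum_{n<N}\mathcal Lh(Z_n)
\]
exists. It is nonnegative and periodic in $x$, and $\nu(\Phi)=C_h$. By \eqref{sum} and \eqref{Lh}, $\Phi\ge h-C\jb v^{\ba-\eta}$. So $\Phi>0$ at all large velocities, of the appropriate sign if $h=h_\pm$. Such velocities are reached in one step with positive probability. That step is not a success, since $\nu$ has compact support. The Markov property and Fatou's lemma give
\[
C_h\ge\E[\Phi(Z_1);N>1]>0 .
\]

We now use Goldie's theorem (Ref.~\cite{Goldie}, Theorem 2.3 and Lemma 9.4) in the following form. Let $\rho>0$ have a nonarithmetic logarithm, with $\E\rho^\kappa=1$ and $\E\rho^\kappa\ln^+\rho<\infty$ for some $\kappa>0$. Let $Y,Y'\ge0$ have the same law, with $Y$ independent of $\rho$ and $\E|Y'^\kappa-(\rho Y)^\kappa|<\infty$. Then
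\[
\lim_{r\to\infty}r^\kappa\,\PP(Y>r)=\frac{\E[Y'^\kappa-(\rho Y)^\kappa]}{\kappa\,\E[\rho^\kappa\ln\rho]} .
\]
Start the coupled walkers from $\pi_0$ and take $\kappa=\ba$, $\rho=\rho_T$, $Y^\kappa=h(v_0)$, and $Y'^\kappa=h(v_T)$. The integrability condition follows from \eqref{Lh} and \eqref{sum}. By \eqref{polar}, $\E[\rho^\kappa\ln\rho]=\bg\ba T/2$. Hence
\[
\pi_0(h>r^{\ba})\sim\frac{2\pi_0(\mathcal Lh)}{\bg\ba^2T}\,r^{-\ba}.
\]
The weight $\jb v^\theta$ in \eqref{pi} multiplies this tail asymptotically by $\ba r^\theta/(\ba-\theta)$. This proves part (i) and identifies the constants:
\begin{equation}\label{ident}
C_{|v|^{\ba}}=KA\,\E D,\qquad C_{h_\pm}=KA_\pm\,\E D .
\end{equation}

\section{Displacement distribution}

Throughout this section $f$ is a bounded Lipschitz function on $\mathbb R^d$ that vanishes near the origin.

\subsection{A single flight of the averaged walker}

The total displacement of the averaged walker is $Y(v)=\int_0^\infty w(\bar v_s)\,ds$. By \eqref{polar} it has the law of $\mathsf Yw(v)$, where
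\[
\mathsf Y=\int_0^\infty\rho_s^\mu O_s\,ds,\qquad \|\mathsf Y\|\le J:=\int_0^\infty\rho_s^\mu\,ds .
\]
We shall show that $\PP(J>r)\le Cr^{-\lambda}$ and that
\begin{equation}\label{flight}
\lim_{r\to\infty}r^\lambda\,\E f\big(Y(v)/r\big)=
\begin{cases}
h_+(v)\,\mathfrak m_+(f)+h_-(v)\,\mathfrak m_-(f),&d=1,\\[2pt]
c_*|v|^{\ba}\displaystyle\int f(y)|y|^{-d-\lambda}dy,&d\ge2,
\end{cases}
\end{equation}
with $0<c_*<\infty$. The measures $\mathfrak m_\pm$ are carried by the two half-lines, and
\[
\mathfrak m_\pm(\pm y>r)=\frac1{\Gamma(1+\lambda)}\Big(\frac2{\mu^2\bg\,r}\Big)^\lambda .
\]

Dufresne's identity \cite{Duf} states that, for $c_1,c_2>0$, the integral $\int_0^\infty e^{c_1B_s-c_2s}ds$ has the law of $2/(c_1^2G)$, where $G$ is a standard Gamma variable of shape $2c_2/c_1^2$. For $J$ we have $c_1^2=\mu^2\bg$ and the shape is $\lambda$. This gives the bound on $J$ in every dimension, and \eqref{flight} for $d=1$.

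Let $d\ge2$. By scaling we may take $v=e$, a unit vector. Let $\tau_k$ be the time at which $\rho^\mu$ first reaches the level $k>1$, so that $\PP(\tau_k<\infty)=k^{-\lambda}$. Put $I_k=\int_0^{\tau_k}\rho^\mu ds$.

A Wiener process with nonzero drift spends in an interval of fixed length a time whose moments are bounded uniformly in the starting point. So the total time spent by $\rho^\mu$ in $(2^{j-1},2^j]$ has $L^q$ norm at most $C\min(1,2^{-j\lambda/q})$. Take $q=\lambda+1$ and sum over the shells with $2^{j-1}<k$. This gives $\|I_k\|_q\le Ck^{1-\lambda/q}$. With H\"older's inequality we obtain
\begin{equation}\label{Ik}
\E I_k^{\lambda+1}\le Ck,\qquad \E[I_k;\tau_k<\infty]\le Ck^{1-\lambda}.
\end{equation}

Set $k=\varepsilon r$ and let $\widetilde Y$ be the displacement after $\tau_k$, equal to zero if $\tau_k=\infty$. Then
\[
|f(Y/r)-f(\widetilde Y/r)|\le C\,\mathbf 1_{I_k>cr}+C\,\frac{I_k}{r}\,\mathbf 1_{|\widetilde Y|>cr}.
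\]
Given the path up to $\tau_k<\infty$, the last event has probability at most $C\varepsilon^\lambda$. By \eqref{Ik} the right-hand side has expectation at most $C\varepsilon r^{-\lambda}$.

Conditioned on being finite, $\tau_k$ is the passage time to the level $\ln k$ of a Wiener process with positive drift. It tends to infinity in probability and is independent of $O$. So the law of $O_{\tau_k}e$ tends to the uniform law $\varsigma$ on the sphere. Consequently
\[
\limsup_{r\to\infty}\Big|r^\lambda\E f\big(Y(e)/r\big)-\varepsilon^{-\lambda}\!\int\E f\big(\varepsilon Y(e')\big)\,\varsigma(de')\Big|\le C\varepsilon .
\]
Letting $\varepsilon\to0$ shows that the limit in \eqref{flight} exists, does not depend on $e$, and is unchanged by rotations of $f$. By the bound on $J$, it is the integral of $f$ against a measure on $\mathbb R^d\setminus\{0\}$. This measure is homogeneous of degree $-\lambda$, so it has the stated form with $0\le c_*<\infty$.

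It remains to see that $c_*>0$. If $Y(e)$ were deterministic, symmetry would give $Y(v)=c_0w(v)$ for a constant $c_0$. Then $\int_0^sw(\bar v)\,ds'+c_0w(\bar v_s)$ would not depend on $s$. This is impossible: the process has nonzero quadratic variation if $c_0\ne0$ and a nonzero derivative if $c_0=0$. Hence there is $c>0$ with $\PP(|y+Y(e')|>c)\ge c$ for all $y$ and all unit vectors $e'$. The Markov property at $\tau_r$ gives $\PP(|Y(e)|>cr)\ge c\,r^{-\lambda}$, so $c_*>0$.

\subsection{Displacement of the true walker during one cycle}

Define the bounded function
\[
H_r(z)=r^\lambda\,\E f\Big(\frac{x+\mathsf Yw(v)}{r}\Big).
\]
Its mean is conserved by the averaged dynamics: $\E H_r(\bar x_T,\bar v_T)=H_r(z)$. The tail of $J$ gives $|H_r|\le CU^\lambda$.

For two points $z,z'$ put
\[
\Delta=|x-x'|+|w(v)-w(v')|,\qquad \Xi=U(z)+U(z'),\qquad \beta=\min(1,\lambda/2).
\]
The corresponding values of $f$ differ by at most $C[(1+J)\Delta/r]^\beta$, and both vanish unless $(1+J)\Xi\ge cr$. Since $\E[(1+J)^\beta;1+J\ge k]\le Ck^{\beta-\lambda}$ for all $k>0$, we get, uniformly in $r$,
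\begin{equation}\label{hold}
|H_r(z)-H_r(z')|\le C\Delta^\beta\,\Xi^{\lambda-\beta}.
\end{equation}
Applying this to the coupled walkers and using \eqref{couple} yields
\begin{equation}\label{LH}
|\mathcal LH_r(z)|=\big|\E[H_r(x_T,v_T)-H_r(\bar x_T,\bar v_T)]\big|\le C\,U(z)^{\lambda-\eta}.
\end{equation}
For fixed $z$, the shift by $x$ changes $H_r$ only by $O(1/r)$. So $H_r$ converges pointwise to the right-hand side $H$ of \eqref{flight}, and $\mathcal LH_r\to\mathcal LH$ by dominated convergence.

Optional stopping over one cycle gives
\begin{equation}\label{stop}
\E H_r(Z_N)-\nu(H_r)=\E\sum_{n<N}\mathcal LH_r(Z_n).
\end{equation}
By \eqref{LH} and \eqref{sum} we may pass to the limit under the sum and the expectation. By \eqref{Ch}, \eqref{ident}, and \eqref{Pi}, the limit equals $\E D\int f\,d\Pi$.

By \eqref{regen} the left-hand side of \eqref{stop} equals
\[
r^\lambda\,\E\big[f\big((\xi+Y_0)/r\big)-f(Y_0/r)\big].
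\]
Here $Y_0=x'+Y(v')$, with $(x',v')$ of law $\nu$, is independent of $\xi$. Both $\xi$ and $Y_0$ have all moments of order less than $\lambda$. For $|y'|\le|y|$ we have
\[
|f(y+y')-f(y)-f(y')|\le C\min(1,|y'|)\,\mathbf 1_{|y|\ge c}\le C|y'|^\beta|y|^{\lambda-\beta/2}.
\]
By independence, the left-hand side of \eqref{stop} is therefore $r^\lambda\E f(\xi/r)+O(r^{-\beta/2})$. We have proved that the cycle displacement is regularly varying:
\begin{equation}\label{RV}
\lim_{r\to\infty}r^\lambda\,\E f(\xi/r)=\E D\int f\,d\Pi .
\end{equation}

\section{The L\'evy flight limit and the velocity extrema}

\subsection{Summation over cycles}

Let $j(t)$ be the index of the cycle in progress at physical time $t$. Almost surely $j(t)/t\to1/\E D$.

We first check that this unfinished cycle is negligible. The quantity $L=\int_0^{NT}\jb{v_s}^\mu ds$ bounds both the duration and the path length of a cycle. The starting times of cycles are at least $T$ apart. Conditioning on the start of the current cycle gives
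\[
\PP\big(L_{j(t)}>y,\ j(t)\ge1\big)\le\sum_{k\ge0}\ \sup_{z\in\operatorname{supp}\nu}\PP_z(D>kT,\ L>y).
\]
By \eqref{max} the terms are $O(k^{-q})$ for some $q>1$, and each tends to zero as $y\to\infty$. So $L_{j(t)}$ is bounded in probability. The initial cycle, with index $0$, is finite almost surely. Hence
\begin{equation}\label{dec}
x(t)=\sum_{1\le j<j(t)}\xi_j+O_\PP(1),\qquad t=\sum_{1\le j<j(t)}D_j+O_\PP(1).
\end{equation}
For $\lambda>1$ we also have $\E\xi=\E(X_N-X_0)=T\,\E N\,\pi_0(\Psi)=u\,\E D$.

Let $\lambda<2$. Define $u_n\E D$ to be $0$, $\E[\xi;|\xi|\le n]$, or $\E\xi$, according as $\lambda<1$, $\lambda=1$, or $\lambda>1$. By \eqref{RV} and the functional limit theorem for independent regularly varying vectors \cite{Res}, the process
\[
n^{-1/\lambda}\sum_{j\le nt}(\xi_j-u_n\E D)
\]
converges in the Skorokhod topology to $S(t\,\E D)$. This limit has no fixed discontinuities. Replacing the number of terms by $j(nt)-1$ therefore gives convergence to $S(t)$ in finite-dimensional distributions.

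By \eqref{dec} it remains to discard $u_n\sum_j(D_j-\E D)$ when $\lambda\ge1$. Choose $q$ with $\lambda<q<\min(2,\ba/\theta)$. Apply the Marcinkiewicz-Zygmund law separately to even and odd $j$. It shows that a sum of $O(n)$ such terms is $o(n^{1/q})$ almost surely. Since $u_n=O(\ln n)$, part (ii) follows.

Let $\lambda=2$. Summing \eqref{RV} over dyadic shells gives
\[
\frac{\E[\xi\xi^{\top};|\xi|\le r]}{\ln r}\longrightarrow\frac2d\,\E D\;\Pi(|y|>1)\,\mathrm{Id}.
\]
So $\xi$ belongs to the domain of attraction of the normal law, with normalization $\sqrt{n\ln n}$ and covariance $d^{-1}\E D\,\Pi(|y|>1)\,\mathrm{Id}$. Now $\E D^2<\infty$, so the durations contribute $O_\PP(\sqrt n)$. The same change of index gives the first claim of (iii).

Let $\lambda>2$. Denote by $\zeta_j$ the shifted starting point of cycle $j$ and put $G(z)=\E_z(\xi-uD)$. This function is bounded on $\operatorname{supp}\nu$, and $\nu(G)=0$. By \eqref{regen} the vectors
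\[
\xi_j-uD_j+G(\zeta_{j+1})-G(\zeta_j)
\]
are stationary ergodic martingale differences with finite variance. The martingale invariance principle and \eqref{dec} give a Brownian limit. By \eqref{RV}, every projection of $\xi$ has an infinite moment of order $\lambda$, whereas $\E D^\lambda<\infty$. So no projection of these differences vanishes identically, and the covariance is nondegenerate. This completes (iii).

\subsection{Extremum statistics}

We apply the argument of \eqref{hold}--\eqref{stop} to the running maximum $M_n=\max_{s\le nT}|v_s|$. Let $\rho^*$ be an independent copy of $\sup_s\rho_s$, and let $f$ be a bounded Lipschitz function on $[0,\infty)$ that vanishes near zero. Put
\[
\widetilde H_r(m,v)=r^{\ba}\,\E f\big(\max(m,|v|\rho^*)/r\big).
\]
The mean of this function is conserved by the averaged velocity together with its running maximum. As $r\to\infty$ it tends to $|v|^{\ba}\int f(y)\,\ba y^{-\ba-1}dy$.

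Since $\PP(\rho^*>k)\le k^{-\ba}$, estimate \eqref{hold} holds for $\widetilde H_r$ with $\lambda$ replaced by $\ba$ and with
\[
\Delta=|m-m'|+|v-v'|,\qquad \Xi=m+m'+\jb v+\jb{v'}.
\]
By the first bound in \eqref{couple}, the conditional mean increment of $\widetilde H_r(M_n,V_n)$ is $O\big((1+M_n)^{\ba-\eta}\big)$, uniformly in $r$. By \eqref{max} its sum over a cycle is integrable. Dominated convergence and \eqref{ident} give
\[
\E\widetilde H_r(M_N,V_N)-\E\widetilde H_r(|V_0|,V_0)\longrightarrow KA\,\E D\int f(y)\,\ba y^{-\ba-1}dy .
\]

Now use the identity $f(\max(y,y'))=f(y)+f(y')-f(\min(y,y'))$ with $y=M_N/r$ and $y'=|V_N|\rho^*/r$. The term $f(y')$ cancels the initial value, because $V_N$ and $V_0$ have the same law. Since $V_N$ is bounded, the last term contributes at most $C\,\PP(M_N>cr)\to0$. Hence
\[
\PP(M_N>r)\sim KA\,\E D\;r^{-\ba}.
\]

The last step of a cycle starts with $|v|\le r_0$. By \eqref{mom} and $\E N<\infty$, the maximum speed during that step has all moments. These steps therefore do not affect the limit in \eqref{extr}, and $M_{N-1}$ has the same tail as $M_N$. The variables $M_{N-1}$ of different cycles are independent, and there are $[1+o(1)]\,t/\E D$ of them up to time $t$. Their maximum satisfies \eqref{extr}, which proves (iv) and completes the proof of the theorem.

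\end{document}
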